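\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\st}{\operatorname{st}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Generating random braids in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an algorithm that returns an exactly uniform positive braid of length $k$ on $n$ strands, written in Artin generators, in expected time $O(k)$. The implied constant does not depend on $n$, and no precomputation is needed. The expected number of random bits is within a constant factor of the entropy.

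The analysis rests on estimates, uniform in $n$ and $k$, for the number of positive braids whose starting set is contained in a given set.
\end{abstract}

\section{Introduction}\label{S:introduction}

Experiments with braids need a supply of random braids. Let $B_n^+$ be the monoid of positive braids on $n$ strands, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$, and let $x_{n,k}$ be the number of its elements of length $k$. Multiplying $k$ random generators takes $k$ steps, but the result is far from uniform, since a braid is obtained with probability proportional to its number of representatives. It is natural to ask how much more it costs to remove this bias.

Gebhardt and Gonz\'alez-Meneses~\cite{GG} showed that polynomial time suffices. They draw an integer between $1$ and $x_{n,k}$ and find the lexicographically minimal representative of that rank, using $O(n^4\log n\;k^{\alpha+2})$ bit operations, where $\alpha=\log_2 3$. To our knowledge, this is still the best bound in the literature that is polynomial in both parameters. For \emph{fixed} $n$ the minimal representatives form a regular language, so the sampler of Bernardi and Gim\'enez~\cite{BG} runs in expected time $O(k)$; linear time is also known for every fixed context-free class \cite{Sportiello,BD}. These results give no control of the dependence on $n$, and the smallest deterministic automaton for that language has exponentially many states \cite{GG,FGlex}.

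We prove that removing the bias costs only a constant factor, whatever the relative size of $n$ and $k$. Time is measured on a random access machine with words of $\Theta(\log(n+k))$ bits, the usual arithmetic operations, and a source of fair bits that can fill a word in one step.

\begin{theorem}\label{T:main}
There is an algorithm which, given $n\ge2$ and $k\ge1$, returns a word in the Artin generators representing an exactly uniform element of length $k$ of $B_n^+$. Its expected running time is $O(k)$, and it uses $O(\log x_{n,k})$ random bits in expectation. The implied constants are absolute.
\end{theorem}

Both bounds are optimal up to constant factors: $k$ letters have to be written, and every exact sampler reads at least $\log_2x_{n,k}$ bits on average~\cite{KY}. If arithmetic is charged as in~\cite{GG}, the time becomes $O(k\log^\alpha(n+k))$.

The algorithm is a Boltzmann sampler~\cite{DFLS} whose output is conditioned on its length by probabilistic divide and conquer, in the sense of Arratia and DeSalvo~\cite{AD}. Markov chains whose transitions are given by M\"obius polynomials were used for braid monoids by Abbes, Gou\"ezel, Jug\'e and Mairesse~\cite{AGJM}, and for sampling in trace monoids by Abbes, Mairesse and Jug\'e \cite{AM,AJ}. Our chain is a local version of the one attached to the Garside normal form: it splits off a permutation braid with a single possible first letter, so that a step has constant expected cost. The link between braid monoids and the partial theta function, on which our estimates depend, is due to Flores and Gonz\'alez-Meneses~\cite{FGgrowth}.

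The paper is organised as follows. Section~\ref{S:structure} presents the algorithm for $n=O(k)$ and analyses it, assuming a decomposition and three estimates. The decomposition is proved in Section~\ref{S:splitting}. Section~\ref{S:polynomials} studies the growth polynomials of the monoids $B_n^+$ and proves the first estimate; the other two are proved in Section~\ref{S:counting}. Section~\ref{S:complexity} explains how to make all random choices exactly, treats the case of many strands, and completes the proof of Theorem~\ref{T:main}.

\section{Structure of the algorithm}\label{S:structure}

We write $A\lesssim B$ for $A=O(B)$ with an absolute constant, and $A\asymp B$ if $A\lesssim B\lesssim A$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

Let $[n]=\{1,\dots,n-1\}$. The \emph{starting set} $\st(x)$ of $x\in B_n^+$ consists of the $i$ such that $\sigma_i$ is a prefix of $x$; the \emph{finishing set} $\fin(x)$ is defined using suffixes. The growth series of $B_a^+$ is $1/H_a(z)$ for a polynomial $H_a$ \cite{Deligne,Bronfman}. Its radius of convergence $t_a$ is the least positive zero of $H_a$, and it does not increase with $a$.

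\begin{definition}
For $T\subseteq[n]$, let $X(T)=\{x\in B_n^+\mid\st(x)\subseteq T\}$. Let $N(T,m)$ be the number of elements of length $m$ in $X(T)$, and let $G_T(z)=\sum_mN(T,m)z^m$. Cutting the row of $n$ strands between positions $i$ and $i+1$ for every $i\in T$ divides it into the {\bf blocks} of $T$.
\end{definition}

Thus $X([n])=B_n^+$ and $X(\emptyset)=\{1\}$. Suppose $T\neq\emptyset$, let $e=\max T$, and let $a$ and $b$ be the sizes of the blocks to the left and to the right of the cut $e$. A {\bf move} from $T$ is a partition $\mu=(\mu_1\ge\dots\ge\mu_a\ge0)$ with $\mu_1\le b$. Setting $\mu_{a+1}=0$, we associate with it a braid of length $|\mu|=\sum\mu_i$ and a new set:
\[
 \beta_\mu=\prod_{i=1}^{a}\big(\sigma_{e-i+1}\sigma_{e-i+2}\cdots\sigma_{e-i+\mu_i}\big),\qquad
 T_\mu=(T\setminus\{e\})\cup\{e-i+\mu_i\mid\mu_i>\mu_{i+1}\}.
\]
The empty partition deletes the cut $e$; we call it a \emph{merge}. The partition $(1)$ writes $\sigma_e$ and leaves $T$ unchanged; we call it a \emph{loop}.

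\begin{proposition}\label{P:splitting}
\begin{enumerate}[\textup{(}a\textup{)}]
\item If the blocks of $T$ have sizes $a_1,\dots,a_l$, then $G_T=H_{a_1}\cdots H_{a_l}/H_n$.
\item If $T\ne\emptyset$, then $X(T)$ is the disjoint union of the sets $\beta_\mu X(T_\mu)$, where $\mu$ runs over the moves from $T$.
\end{enumerate}
\end{proposition}

\begin{example}
For $n=4$ there are six moves from $\{2\}$, and $X(\{2\})$ is
\begin{multline*}
\{1\}\sqcup\sigma_2X(\{2\})\sqcup\sigma_2\sigma_3X(\{3\})\sqcup\sigma_2\sigma_1X(\{1\})\\
\sqcup\sigma_2\sigma_3\sigma_1X(\{1,3\})\sqcup\sigma_2\sigma_3\sigma_1\sigma_2X(\{2\}).
\end{multline*}
The corresponding identity is $H_2^2=H_4+zH_2^2+2z^2H_3+z^3H_2+z^4H_2^2$.
\end{example}

Call a sequence of successive moves a \emph{path}. By induction on the length, and then on $|T|$, each element of $X(T)$ is the product of the braids $\beta_\mu$ along a unique path from $T$ to $\emptyset$. For $0<s<t_n$ put
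\[
 P_s(T,\mu)=\frac{s^{|\mu|}G_{T_\mu}(s)}{G_T(s)},\qquad
 p_s(T,m)=\frac{s^mN(T,m)}{G_T(s)},\qquad \delta(s)=1-\frac{s}{t_n}.
\]
The $P_s(T,\mu)$ are the transition probabilities of a Markov chain, in which the loop always has probability $s$. Started at $T$, this chain writes a braid of length $m$ with probability $p_s(T,m)$. Let $\delta_{n,k}=\min\{1,n^2/k^2\}+1/k$.

\begin{proposition}\label{P:estimates}
There is $n_0$ such that, for $n\ge n_0$, one has $t_n<1/3$ and the following hold for all $T$ and all $0<s<t_n$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item $\sum_{|\mu|=j}P_s(T,\mu)\lesssim(2s)^j$ for $j\ge1$.
\item $p_s(T,m)\lesssim\sqrt{\delta(s)/m}\,\big(1+\frac1{m\delta(s)}\big)$ for $m\ge1$.
\item For every $k\ge1$ there is a rational number $t<t_n$, with $O(\log(n+k))$ bits, such that $t\asymp\min\{1,k/n\}$, $\delta(t)\asymp\delta_{n,k}$ and $p_t([n],k)\gtrsim\sqrt{\delta_{n,k}/k}$.
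\end{enumerate}
\end{proposition}

In the rest of this section we assume $n_0\le n\le Kk$ and $k\ge k_0$. Here $K$ is an absolute constant that will be fixed in Section~\ref{S:complexity}, and $k_0$ is large in terms of $K$. In particular $t\asymp1$.

The algorithm builds a path from $[n]$ to $\emptyset$. Its \emph{state} is a pair $(T,m)$, where $m$ is the number of letters still to be written. It works in stages, at the scales $r=k,k/2,k/4,\dots$, and the stage at scale $r$ starts with $m\le r$ and uses the parameter $s=t(1-1/r)$. Note that $1/r\le\delta(s)\le\delta(t)+1/r$. By Proposition~\ref{P:estimates}(b), we can choose a power of two
\[
   U_r\asymp\sqrt{\delta_{n,k}/r}+1/r
\]
such that $p_s(T,m)\le U_r$ for all $T$ and all $m\in[r/4,r/2]$.

A stage with $r>\sqrt k$ is \emph{ordinary}. Its \emph{stopping states} are those with $m\le r/2$, and its weight function is
\[
  W(m)=0\ \ (m<0),\qquad W(m)=1\ \ (0\le m<r/4),\qquad W(m)=4U_r\,m/r\ \ (m\ge r/4).
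\]
The first stage with $r\le\sqrt k$ is \emph{final}. Its stopping states are those with $T=\emptyset$, and $W(m)$ is $0$ for $m<0$ and $1$ for $m\ge0$. A stage repeats the following \emph{trial}, always from the same state, until it succeeds.
\begin{enumerate}
\item While the current state $(T,m)$ is not a stopping state, choose the move $\mu$ with probability $P_s(T,\mu)W(m-|\mu|)/W(m)$ and pass to $(T_\mu,m-|\mu|)$. Fail with the remaining probability; in particular, fail if $T=\emptyset$.
\item At a stopping state $(T,m)$, succeed with probability $p_s(T,m)/W(m)$.
\end{enumerate}

\begin{algorithm}[ht]
\caption{A uniform braid of length $k$ in $B_n^+$, for $n_0\le n\le Kk$}
\label{A:main}
\small\begin{algorithmic}[1]
\STATE{Compute $t$.\quad $T:=[n]$\,;\, $m:=k$\,;\, $r:=k$\,;\, $\omega:=$ the empty word}
\WHILE{$r>\sqrt k$}
  \IF{$m>r/2$}
    \STATE{Run ordinary trials at scale $r$ from $(T,m)$ until one succeeds.}
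    \STATE{Append its letters to $\omega$, and let $(T,m)$ be its stopping state.}
  \ENDIF
  \STATE{$r:=r/2$}
\ENDWHILE
\STATE{Run final trials from $(T,m)$ until one succeeds; append its letters to $\omega$.}
\RETURN{$\omega$}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{L:welldefined}
The probabilities in a trial are well defined, and the expected number of moves in a trial is $O(r)$.
\end{lemma}

\begin{proof}
At a stopping state $p_s(T,m)\le W(m)$ by the choice of $U_r$. We must check that the probabilities of the moves add up to at most $1$, which is clear in the final stage. In an ordinary stage $r/2<m\le r$. A move with $m-|\mu|\ge r/4$ has probability $P_s(T,\mu)(1-|\mu|/m)$. The loop is one of these moves, so together they contribute at most $1-s/r$. All other moves have $|\mu|>r/4$. As $W(m)\gtrsim1/r$, they contribute $O(r(2/3)^{r/4})$ by Proposition~\ref{P:estimates}(a), which is less than $s/r$ for $k\ge k_0$.

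Each step decreases $m$ or ends the trial with probability at least $s/2\gtrsim1$, which gives the second claim.
\end{proof}

\begin{theorem}\label{T:trials}
The output of Algorithm~\ref{A:main} represents a uniform element of length $k$ of $B_n^+$. The expected number of trials is $O(\sqrt{k/r})$ in the ordinary stage at scale $r$, and $O(\sqrt k)$ in the final stage.
\end{theorem}

\begin{proof}
The probability that a trial started at $(T,m)$ follows a given path to a stopping state $(T',m')$, and succeeds, is
\[
  \frac{s^{m-m'}G_{T'}(s)}{G_T(s)}\cdot\frac{W(m')}{W(m)}\cdot\frac{p_s(T',m')}{W(m')}
  =\frac{s^m\,N(T',m')}{G_T(s)\,W(m)} .
\]
By Proposition~\ref{P:splitting}(b), the numbers $N(T',m')$ for these paths add up to $N(T,m)$. Hence a trial succeeds with probability $p_s(T,m)/W(m)$, and the stage selects the given path with probability $N(T',m')/N(T,m)$. Inductively, a path that can be current at the end of a stage, and leads to $(T,m)$, is produced with probability $N(T,m)/x_{n,k}$. The algorithm ends at $(\emptyset,0)$, so its output is uniform.

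Now consider the stage at scale $r$. A path at which it can start, with braid $\beta$ and state $(T,m)$, contributes
\[
  \frac{N(T,m)}{x_{n,k}}\cdot\frac{W(m)}{p_s(T,m)}
  =\frac{W(m)}{x_{n,k}}\sum_{x\in\beta X(T)}s^{|x|-k}
\]
to the expected number of trials. None of these paths extends another, so the sets $\beta X(T)$ are disjoint. Their elements have length at least $k-r$. Writing $q(j)=p_t([n],j)$, the expected number of trials is therefore at most $\Sigma\cdot\max_{r/2<m\le r}W(m)$, where
\[
  \Sigma=\sum_{j\ge k-r}\frac{x_{n,j}\,s^{j-k}}{x_{n,k}}
        =\sum_{j\ge k-r}\frac{q(j)}{q(k)}\Big(1-\frac1r\Big)^{j-k}.
\]
Since $\sum_jq(j)=1$, Proposition~\ref{P:estimates}(c) gives $\Sigma\le4/q(k)\lesssim\sqrt{k/\delta_{n,k}}\le k$. If $r\le k/2$, parts (b) and (c) of that proposition give $q(j)\lesssim q(k)$ for all $j\ge k-r$, whence $\Sigma\lesssim r$. So in every case $\Sigma\lesssim\min\{r,\sqrt{k/\delta_{n,k}}\}$. This is the claim for the final stage. For an ordinary stage we obtain $O(U_r\Sigma)=O(\sqrt{k/r}+1)$.
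\end{proof}

We will see in Section~\ref{S:complexity} that a trial takes expected time $O(r)$. The total time is then $O(k+\sum_r\sqrt{kr})=O(k)$.

\section{Splitting off a permutation braid}\label{S:splitting}

In this section we prove Proposition~\ref{P:splitting}, using standard facts from \cite{EM,Epstein}. The monoid $B_n^+$ is cancellative and is a lattice for the prefix order. For $J\subseteq[n]$, the submonoid $M_J$ generated by $\{\sigma_i\mid i\in J\}$ is closed under taking factors and least common multiples. Every positive braid $x$ has a greatest prefix $h(x)$ among the permutation braids, and $\st(x)=\st(h(x))$. If $\beta$ is a permutation braid, then $h(\beta y)=\beta$ if and only if $\st(y)\subseteq\fin(\beta)$.

\begin{lemma}\label{L:parabolic}
Every $x\in B_n^+$ is uniquely a product $yy'$ with $y\in M_J$ and $\st(y')\cap J=\emptyset$. Moreover, $\st(x)\cap J=\st(y)$.
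\end{lemma}

\begin{proof}
The prefixes of $x$ in $M_J$ have a greatest element. A prefix $y\in M_J$ is the greatest one precisely when no $\sigma_i$ with $i\in J$ is a prefix of $y^{-1}x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:splitting}]
For $J=[n]\setminus T$, the monoid $M_J$ is the direct product of the monoids $B_{a_i}^+$. Lemma~\ref{L:parabolic} gives $1/H_n=G_T/(H_{a_1}\cdots H_{a_l})$, which is (a).

For (b), let $J=\{e-a+1,\dots,n-1\}$ and $T_0=T\setminus\{e\}$. For $D\subseteq J$ let $Y(D)=\{y\in M_J\mid\st(y)\subseteq D\}$. If $i\notin J\cup T_0$, then $i<e-a$, so $\sigma_i$ commutes with $M_J$. For such an $i$ and $y\in M_J$ we have $\sigma_i\vee y=y\sigma_i$, so $\sigma_i$ is a prefix of $yy'$ if and only if it is a prefix of $y'$. Lemma~\ref{L:parabolic} thus gives
\begin{equation}\label{E:product}
   X(T_0\cup D)=Y(D)\cdot X(T_0),\qquad\text{with unique factorisation.}
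\end{equation}

A permutation braid in $M_J$ has starting set contained in $\{e\}$ if and only if no two strands of the same block cross. It is then determined by the numbers $\mu_1\ge\dots\ge\mu_a$, where $\mu_i\le b$ counts the strands of the right block crossed by the strand starting at position $e-i+1$, and it equals $\beta_\mu$. That strand ends at position $e-i+1+\mu_i$, and it has crossed its final left neighbour exactly when $\mu_i>\mu_{i+1}$. Hence $\fin(\beta_\mu)=\{e-i+\mu_i\mid\mu_i>\mu_{i+1}\}$. Sorting the elements $y\in Y(\{e\})$ according to $h(y)$, we get $Y(\{e\})=\bigsqcup_\mu\beta_\mu Y(\fin(\beta_\mu))$. Multiply on the right by $X(T_0)$ and apply~\eqref{E:product} to both sides.
\end{proof}

\section{The growth polynomials}\label{S:polynomials}

Bronfman's recurrence for the polynomials $H_a$ \cite{Bronfman} (see also \cite[Section~3]{GG} and \cite{FGgrowth}) is equivalent to
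\begin{equation}\label{E:theta}
  \sum_{a\ge0}H_a(z)y^a=\frac1{\Theta(y,z)},\qquad
  \Theta(y,z)=\sum_{i\ge0}(-y)^iz^{\binom i2}.
\end{equation}
Up to a change of variable, $\Theta$ is the partial theta function. We use the following known description of its zeros \cite{KS,Kostov}; a summary can be found in~\cite{KostovSpectrum}.

\begin{theorem}\label{T:zeros}
There is $\tau=0.3092\ldots$ such that, for $0<z\le\tau$, one has $\Theta(y,z)=\prod_{i\ge1}(1-\alpha_iy)$ with $\alpha_1\ge\alpha_2>\alpha_3>\dots>0$. Moreover, $\alpha_1=\alpha_2$ if and only if $z=\tau$.
\end{theorem}

In particular, all $H_a$ are positive on $[0,\tau]$, so $t_a>\tau$. At $z=0$ we have $\alpha_1=1$.

\begin{lemma}\label{L:local}
\begin{enumerate}[\textup{(}a\textup{)}]
\item Each point of $[0,\tau)$ is the centre of a disc on which $\alpha_1$ is holomorphic, and on which $F_a:=H_a/\alpha_1^a$ satisfies $F_a=\sum_{j=0}^a\rho_j$ and $|F_a|\ge1/2$ for all $a$.
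\item On a disc centred at $\tau$ there are holomorphic functions $E\neq0$ and $v$, real on the real axis, such that $v=\log(\tau/z)+O((z-\tau)^2)$ and $\alpha_{1,2}=Ee^{\pm w}$ with $w^2=v$. There,
\[
   f_a:=\frac{H_a}{E^a}=\sum_{j=0}^a\rho_j\,\frac{\sinh((a-j+1)w)}{\sinh w}.
\]
\end{enumerate}
In each disc the $\rho_j$ are holomorphic, $\rho_0=1$, $\rho_j=O(\kappa^j)$ for some $\kappa<1$, and $\rho_j\ge0$ at the points of $[0,\tau]$.
\end{lemma}

\begin{proof}
At the centre of the disc, choose a circle in the $y$-plane that encloses the first zero of $\Theta$ in case (a), the double zero in case (b), and meets or encloses no other zero. For nearby $z$, Weierstrass preparation gives $R\,\Theta=1-\alpha_1y$, respectively $R\,\Theta=(1-\alpha_1y)(1-\alpha_2y)$, where $R(y,z)$ is holomorphic and has no zeros on or inside the circle. In case (b), define $E$ and $v$ by $E^2=\alpha_1\alpha_2$, $E(\tau)>0$ and $2E\cosh w=\alpha_1+\alpha_2$. Let $\rho_j$ be the coefficient of $y^j$ in $R$, divided by $\alpha_1^j$, respectively by $E^j$. The formulae follow from~\eqref{E:theta}, and the bound on $\rho_j$ from Cauchy's estimate. On $[0,\tau]$ the function $R$ is a product of factors $(1-\alpha_iy)^{-1}$, so $\rho_j\ge0$. In case (a), the $F_a$ are equicontinuous and at least $1$ at the centre, so $|F_a|\ge1/2$ on a smaller disc.

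In case (b) we have $R\,\Theta=(1-Ey)^2-2Ey(\cosh w-1)$. At the double zero this gives $R\,\partial_z\Theta=-v'(\tau)$ and $R\,y^2\partial_y^2\Theta=2$. Since $2z\,\partial_z\Theta=y^2\partial_y^2\Theta$, we get $v'(\tau)=-1/\tau$.
\end{proof}

We will only ever use finitely many of these discs, so the constants are uniform. In the disc at $\tau$ we take $\Re w\ge0$ and $\alpha_1=Ee^w$, so that
\begin{equation}\label{E:F}
  F_a=e^{-aw}f_a=\sum_{j=0}^a\rho_j\,e^{-jw}S_{a-j}(w),\qquad S_a(w)=\sum_{i=0}^ae^{-2iw}.
\end{equation}
As the block sizes add up to $n$, Proposition~\ref{P:splitting}(a) remains true with $F$ or $f$ in place of $H$.

Regard $\rho_j$ as an even function of $w$, and let $Q(w)=\sum_{j\ge0}\rho_je^{-jw}$, so $Q(0)>0$. Extending the sum for $f_a$ to all $j$ gives, after shrinking the disc and enlarging $\kappa<1$,
\begin{equation}\label{E:sinh}
  f_a=\frac{e^{(a+1)w}Q(w)-e^{-(a+1)w}Q(-w)}{2\sinh w}+O(\kappa^a)
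     =A\,\frac{\sinh((a+d)w)}{w}+O(\kappa^a).
\end{equation}
The second form comes from splitting $\log Q$ into its even and odd parts. The functions $A$ and $d$ are holomorphic in $z$ and real on the real axis, and $A(\tau)>0$.

\begin{lemma}\label{L:near}
The following hold on a sufficiently small disc at $\tau$, for $a\ge1$. In (b) and (c), $L$ is any fixed number, $|v|\le L/a^2$, and the implied constants depend on $L$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item If $\Re w\ge|\Im w|/2$, then $|F_a|\asymp\min\{a,1/|w|\}$.
\item $f_a=f_a(\tau)+O(a^3|v|)$ and $f_a(\tau)\asymp a$. As $a\to\infty$, the function $f_a/a$ of the variable $\zeta=a^2v$ converges locally uniformly to $A(\tau)\sinh\sqrt\zeta/\sqrt\zeta$.
\item $v(t_a)\sim-\pi^2/a^2$. Let $Z_a$ be the set of positive zeros of $H_a$. For large $a$, the zero $t_a$ is simple, the other points of $Z_a$ exceed $t_a+3/a^2$, and $|f_a(z)|\gtrsim a\min\{1,a^2\dist(z,Z_a)\}$.
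\end{enumerate}
\end{lemma}

\begin{proof}
In a fixed closed sector $|\arg X|\le\pi/2-c$ one has $|1-e^{-2X}|\asymp\min\{1,|X|\}$. So (a) follows from~\eqref{E:sinh} for $a$ beyond some constant, and by continuity for the remaining $a$. The first two claims of (b) follow from Lemma~\ref{L:local}(b), and the third from~\eqref{E:sinh}.

The limit in (b) has simple zeros at $-\pi^2j^2$, $j\ge1$, and no others. By Hurwitz's theorem, for large $a$ the zeros of $f_a$ in a bounded range of $\zeta$ are simple and close to these points. They are real, by symmetry under conjugation. The first two are at distance about $3\pi^2\tau/a^2$ in the $z$-plane. Dividing $f_a/a$ by the corresponding linear factors gives a sequence whose limit has no zeros in that range. This proves (c).
\end{proof}

In particular, $t_n<1/3$ for large $n$.

\begin{proof}[Proof of Proposition~\ref{P:estimates}(a)]
Let $g_a=F_a(s)$ if $s\le\tau$, and $g_a=f_a(s)$ if $\tau<s<t_n$. These numbers are positive for $a\le n$, and $g_0=1$. We claim that
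\begin{equation}\label{E:g}
   |g_{a+1}-g_a|\lesssim1\quad\text{and}\quad g_a\gtrsim1\qquad(0\le a\le n-1).
\end{equation}
For $s\le\tau$, this is immediate from Lemma~\ref{L:local} and~\eqref{E:F}. For $s>\tau$ we have $w=i\gamma$ with $0<n\gamma\le\pi+o(1)$, and the first bound follows from Lemma~\ref{L:local}(b). The second holds by continuity for bounded $a$, so let $a$ be large. If $(a+d)\gamma\le3\pi/4$, then \eqref{E:sinh} gives $g_a\gtrsim a$. Otherwise $(a+d+\frac12)\gamma\in[3\pi/4,5\pi/4]$, and \eqref{E:sinh} gives $g_a>g_a-g_{a+1}\gtrsim1$.

A move of size $j\ge1$ replaces the cut $e$ by $l\le\sqrt{2j}$ cuts, all at distance less than $j$ from $e$. It thus replaces the blocks $a,b\le n-1$ by blocks $a',b_1,\dots,b_{l-1},b'$ with $|a'-a|<j$, $|b'-b|<j$ and $b_i\le2j$. By~\eqref{E:g},
\[
   P_s(T,\mu)=s^j\,\frac{g_{a'}}{g_a}\,\frac{g_{b'}}{g_b}\,g_{b_1}\cdots g_{b_{l-1}}\le s^j(Cj)^{\sqrt{2j}+1}.
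\]
There are $e^{O(\sqrt j)}$ partitions of $j$, and the claim follows.
\end{proof}

We shall also need the series $\xi_a=H_{a-1}/H_a$. By Proposition~\ref{P:splitting}(a), it counts the elements of $B_a^+$ with starting set contained in $\{1\}$. If such an element has length $j$, it only involves $\sigma_1,\dots,\sigma_j$, since a gap in the indices would split it into commuting factors. So the coefficients of $\xi_a$ increase with $a$ to those of a series $\xi=1+z+2z^2+\cdots$, and $\xi_a\equiv\xi\pmod{z^a}$. By Lemma~\ref{L:local}(a), $\xi=1/\alpha_1$ on $[0,\tau)$. This is the series studied in~\cite{Sokal,FGgrowth}.

\begin{lemma}\label{L:xi}
Let $\ell(u)=\log\xi(e^u)$, $0<t<\tau$ and $\eps=1-t/\tau$. Then $\ell'(\log t)\asymp t\eps^{-1/2}$ and $\ell''(\log t)\asymp t\eps^{-3/2}$. For $|u|\le c\eps$ one has $\ell'''(\log t+u)=O(t\eps^{-5/2})$ and $F_n(te^u)/F_n(t)=1+O(|u|/\eps)$.
\end{lemma}

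\begin{proof}
Near $0$ we have $\log\xi=z+O(z^2)$, and near $\tau$ we have $\log\xi=-\log E-w$. In between we use compactness, noting that $\ell'$ and $\ell''$ are the mean and the variance of a non-constant, non-negative random variable. For the last claim, Lemmas~\ref{L:local}(a) and~\ref{L:near}(a) give $F_n(te^u)=O(F_n(t))$ for $|u|\le2c\eps$, and we apply Cauchy's estimate.
\end{proof}

\section{Counting braids with prescribed starting sets}\label{S:counting}

We now estimate $N(T,m)$ by Cauchy's formula. Since $T$ may have any number of blocks, we cannot afford to lose a constant factor for each of them. Throughout, $n\ge n_0$, $0<s<t_n$, $\delta=\delta(s)$, and $z=se^{\eta+i\theta}$ with $|\theta|\le\pi$. The first bound comes from the loops.

\begin{lemma}\label{L:loops}
There is $c_0>0$ such that $|G_T(z)|\le G_T(s)$ whenever $\eta\le c_0\theta^2$.
\end{lemma}

\begin{proof}
For $0\le\eta\le c_0\theta^2$ with $c_0$ small, Proposition~\ref{P:estimates}(a) gives, for every non-empty $T'$,
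\[
  \sum_{\mu\ne(1)}P_s(T',\mu)\,e^{\eta|\mu|}\le1-s+Cs\eta\le1-se^\eta\cos\theta\le|1-z|.
\]
For $\eta\le0$ the left side is at most $1-s\le|1-z|$. Any number of loops can precede each move of a loop-free path. Hence, for $|z|<s$, $G_T(z)$ is the sum of $z^{j}(1-z)^{-S}$ over the loop-free paths from $T$ to $\emptyset$, where $j$ is the number of letters and $S$ the number of moves. The modulus of a term is $G_T(s)$ times the product of the numbers $P_s(T',\mu)e^{\eta|\mu|}/|1-z|$ along the path. These numbers are substochastic, so the moduli add up to at most $G_T(s)$ in the whole region. By Vitali's theorem, the series continues $G_T$ to that region.
\end{proof}

When $\delta$ is small we need a larger region. Let $\Lambda(\theta)=\theta^2/(\delta+|\theta|)$.

\begin{proposition}\label{P:region}
There is $c_1\in(0,1/2]$ such that, if $n_0$ is large enough and $\eta\le c_1\Lambda(\theta)$, then
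\begin{equation}\label{E:region}
    |G_T(z)|\lesssim(1+|\theta|/\delta)^{1/2}\,G_T(s)\qquad\text{for all $T$.}
\end{equation}
If in addition $|\theta|$ is less than a suitable absolute constant, then
\begin{equation}\label{E:stable}
   |F_a(z)|\gtrsim\delta,\qquad |F_{a'}(z)-F_a(z)|\lesssim\delta^{-1/2}e^{-ca\sqrt\delta}\qquad(1\le a\le a'\le n).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\eta\ge0$. Indeed, for $\eta<0$ the bound \eqref{E:region} is trivial, and \eqref{E:stable} follows by replacing $s$ with $se^\eta$, which increases $\delta$. We choose a small constant $\eps_1$ and a large constant $L$, then $c_1$, and finally $n_0$.

\smallskip\emph{Case 1: $\delta+|\theta|\ge\eps_1$.} Here $\Lambda(\theta)\le\theta^2/\eps_1$, so \eqref{E:region} follows from Lemma~\ref{L:loops} if $c_1\le c_0\eps_1$. If $|\theta|$ is small in terms of $\eps_1$, then $z$ is close to $[0,\tau(1-\eps_1/4)]$, and \eqref{E:stable} follows from Lemma~\ref{L:local}(a).

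\smallskip In the other cases $s$ and $z$ lie in the disc at $\tau$. Let $s_0$ be the smaller of $s$ and the point where $v=n^{-2}$, and write $v(s_0)=w_0^2$ with $w_0\ge1/n$. Then $G_T(s_0)\le G_T(s)$. By Lemma~\ref{L:near}(c), we have $w_0^2\asymp\delta+n^{-2}$ and $\log(s/s_0)\lesssim n^{-2}$, and $s_0<s$ only if $\delta\lesssim n^{-2}$.

\smallskip\emph{Case 2: $L/n^2\le\delta+|\theta|<\eps_1$.} As a function of $\log z$, the function $v$ is real on the real axis and has derivative close to $-1$. Therefore
\[
  |v|\lesssim\delta+|\theta|,\qquad|\Im v|\asymp|\theta|,\qquad
  \Re v\ge w_0^2-2\log(s/s_0)-2\eta-C\theta^2 .
\]
Write $w=w_1+iw_2$. From $2w_1w_2=\Im v$ and $w_1^2\le|v|$ we get $w_2^2\gtrsim\Lambda(\theta)$. On the other hand, $\eta\le c_1\Lambda(\theta)$ and $\theta^2\le\eps_1\Lambda(\theta)$. Moreover $\log(s/s_0)\lesssim\Lambda(\theta)/L$, because $s_0<s$ forces $|\theta|\ge L/(2n^2)\ge\delta$. For suitable constants, it follows that
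\begin{equation}\label{E:gain}
   w_1^2-w_0^2=w_2^2+\Re v-w_0^2\ge w_2^2/2 .
\end{equation}

We claim that $|F_a(z)|\le F_a(s_0)$ for every $a\ge1$. As a function of $w$, $\rho_j$ is $O(\kappa^j)$ on a fixed disc around $0$ and is non-negative on its real diameter. Taylor's formula, applied to $\rho_j(w_1+h)\ge0$ with $h=-c\kappa^{-j}\rho_j'(w_1)$, gives Glaeser's inequality $\rho_j'(w_1)^2\lesssim\kappa^j\rho_j(w_1)$. Hence
\[
  |\rho_j(w)|\le\big(\rho_j(w_1)^2+w_2^2\rho_j'(w_1)^2\big)^{1/2}+C\kappa^jw_2^2\le\rho_j(w_1)+C\kappa^jw_2^2 .
\]
Since $\rho_j$ is a holomorphic function of $w^2$, \eqref{E:gain} now gives $|\rho_j(w)|\le\rho_j(w_0)+C\kappa^j(w_1^2-w_0^2)$. We insert this in~\eqref{E:F}, and use $w_1\ge w_0$ and $\rho_0=1$:
\[
  |F_a(z)|\le F_a(s_0)-\big(S_a(w_0)-S_a(w_1)\big)+C(w_1^2-w_0^2)\,S_a(w_1).
\]
As $a\ge1$ and $w_1$ is small, $S_a(w_1)\ge3/2$, and so
\[
  S_a(w_0)-S_a(w_1)\ge2(w_1-w_0)\big(S_a(w_1)-1\big)\ge\tfrac23(w_1-w_0)S_a(w_1).
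\]
Since $w_1^2-w_0^2\le2w_1(w_1-w_0)$ and $w_1\lesssim\sqrt{\eps_1}$, the claim follows for small $\eps_1$.

By~\eqref{E:gain}, Lemma~\ref{L:near}(a) applies to $w$, and $|w|\ge w_0\ge1/n$. Thus
\[
  |G_T(z)|\le G_T(s_0)\frac{F_n(s_0)}{|F_n(z)|}\lesssim G_T(s)\frac{|w|}{w_0}\lesssim G_T(s)\Big(\frac{\delta+|\theta|}{\delta}\Big)^{1/2}.
\]
The same lemma gives $|F_a(z)|\gtrsim1$. Finally, \eqref{E:F} gives $F_{a+1}-F_a=O(e^{-2aw_1})$, and $w_1\ge w_0\gtrsim\sqrt\delta$. This proves~\eqref{E:stable}.

\smallskip\emph{Case 3: $\delta+|\theta|<L/n^2$.} Constants may now depend on $L$. Consider any $z'$ with $v(z')=O(n^{-2})$. We have $f_a(s_0)\ge a+1$ by Lemma~\ref{L:local}(b). So Lemma~\ref{L:near}(b) gives $|f_a(z')|\le f_a(s_0)(1+Ca^2/n^2)$ for $a\le n$, and $f_n(s_0)\lesssim n$. The squares of the block sizes add up to at most $n^2$, so Lemma~\ref{L:near}(c) yields
\begin{equation}\label{E:window}
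   |G_T(z')|\lesssim\frac{G_T(s_0)}{\min\{1,n^2\dist(z',Z_n)\}} .
\end{equation}
Since $\eta\le|\theta|/2$, we have $|z-t_n|\asymp\dist(z,[t_n,\infty))\asymp\delta+|\theta|$. If $\delta+|\theta|\ge c/n^2$, then \eqref{E:window} implies \eqref{E:region}. Otherwise, for $c$ small, $z$ and $s$ are within $1/n^2$ of $t_n$. By~\eqref{E:window} and the maximum principle, the holomorphic function $(t_n-z')G_T(z')$ is $O(n^{-2}G_T(s_0))$ for $|z'-t_n|\le2/n^2$. Hence there is a number $c_T$ with
\[
   G_T(z')=\frac{c_T}{t_n-z'}+O(G_T(s_0))\qquad(|z'-t_n|\le1/n^2).
\]
Taking $z'=s$ shows $|c_T|\lesssim\delta\,G_T(s)$, and then taking $z'=z$ gives~\eqref{E:region}.

In this case $|F_a(z)|\asymp|f_a(z)|\lesssim n\lesssim\delta^{-1/2}$ and $a\sqrt\delta\lesssim1$, which gives the second part of~\eqref{E:stable}. The first part follows from Lemma~\ref{L:near}(c) for large $a$, because $Z_a\subset[t_n,\infty)$, and from continuity for bounded $a$.
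\end{proof}

Let $\varphi(u)=G_T(se^u)/G_T(s)$, and let $\Gamma$ be the curve $u=c_1\Lambda(\theta)+i\theta$, for $-\pi\le\theta\le\pi$. By Proposition~\ref{P:region}, $\varphi$ has no pole on $\Gamma$ or to its left, so
\begin{equation}\label{E:cauchy}
  p_s(T,m)=\frac1{2\pi i}\int_\Gamma\varphi(u)e^{-mu}\,du,\qquad
  |\varphi(u)e^{-mu}|\lesssim\Big(1+\frac{|\theta|}{\delta}\Big)^{1/2}e^{-c_1m\Lambda(\theta)}.
\end{equation}
Note that $|\Lambda'|\le1$.

\begin{proof}[Proof of Proposition~\ref{P:estimates}(b)]
For $|\theta|\le\delta$ we have $\Lambda(\theta)\ge\theta^2/(2\delta)$, so this range contributes $O(\sqrt{\delta/m})$ to~\eqref{E:cauchy}. For $|\theta|\ge\delta$ we have $\Lambda(\theta)\ge|\theta|/2$, so this range contributes $O(\delta^{-1/2}m^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:estimates}(c)]
For each pair $(n,k)$, fix a rational $t$ with $O(\log(n+k))$ bits such that
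\begin{equation}\label{E:t}
\begin{cases}
   t<\tau\ \text{ and }\ |n\ell'(\log t)-k|\le1/2&\text{if }k<n^2,\\
   |k\delta(t)-1|\le1/k&\text{if }k\ge n^2.
\end{cases}
\end{equation}
In the first case, Lemma~\ref{L:xi} gives $t\asymp\min\{1,k/n\}$ and $\eps=1-t/\tau\asymp\min\{1,n^2/k^2\}$. As $t_n-\tau\asymp n^{-2}\lesssim\eps$, we have $\delta(t)\asymp\eps$. So in both cases $t$ and $\delta=\delta(t)\asymp\delta_{n,k}$ are as required.

Let $q=p_t([n],k)>0$. If the lower bound is false, then $q\sqrt{k/\delta}\to0$ along a sequence of pairs with $n+k\to\infty$. We pass to subsequences freely. If $k$ is bounded, then $t\asymp1/n$ and $1/H_n(t)\le\xi(t)^n\lesssim1$. Products of $k$ distinct, pairwise commuting generators give $x_{n,k}\ge\binom{n-k}k$, so $q$ is bounded below, a contradiction. Hence $k\to\infty$.

Let $\sigma\asymp\sqrt{k/\delta}$ be a scale to be chosen, and substitute $u=\zeta/\sigma$ in~\eqref{E:cauchy}, with $T=[n]$ and $s=t$:
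\[
   \sigma q=\frac1{2\pi i}\int\varphi(\zeta/\sigma)\,e^{-k\zeta/\sigma}\,d\zeta,\qquad
   \zeta=ix+\frac{c_1x^2}{\sigma\delta+|x|},\quad|x|\le\pi\sigma .
\]
Since $k/\sigma\asymp\sigma\delta\asymp\sqrt{k\delta}\gtrsim1$, the integrand is $O\big((1+|x|)^{1/2}e^{-c\min\{|x|,x^2\}}\big)$. We can therefore pass to pointwise limits. In each of the three possible cases, we show that $\sigma q$ has a positive limit, which is the desired contradiction.

\smallskip\emph{Case 1: $k/n^2\to0$.} Take $\sigma^2=n\ell''(\log t)$, which is $\asymp k/\delta$ by Lemma~\ref{L:xi}. Here $k\delta\asymp\min\{k,n^2/k\}\to\infty$, so the contour tends to the imaginary axis. From $1/H_n=\xi^n/F_n$, \eqref{E:t} and Lemma~\ref{L:xi} we get, for fixed $\zeta$,
\[
   \varphi(\zeta/\sigma)e^{-k\zeta/\sigma}=\exp\big(\zeta^2/2+O((k\delta)^{-1/2})\big).
\]
Hence $\sigma q\to1/\sqrt{2\pi}$.

\smallskip\emph{Case 2: $k/n^2\to\lambda\in(0,\infty)$.} Take $\sigma=n^2$, and assume $n^2\delta\to\delta'\in(0,\infty)$. Then $n^2v(te^{\zeta/n^2})\to\delta'-\pi^2-\zeta$ and $(E(te^{\zeta/n^2})/E(t))^n\to1$. Put $h(X)=\sinh\sqrt X/\sqrt X$. By Lemma~\ref{L:near}(b),
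\[
  \varphi(\zeta/n^2)\to\frac{h(\delta'-\pi^2)}{h(\delta'-\pi^2-\zeta)}=\prod_{j\ge1}\frac{\nu_j}{\nu_j-\zeta},\qquad\nu_j=\delta'+\pi^2(j^2-1).
\]
Between the imaginary axis and the limit contour, this function has no poles and decays exponentially in $|\zeta|^{1/2}$, so we may move the contour to the axis. Thus $\sigma q$ tends to the density at $\lambda$ of a sum of independent exponential variables with rates $\nu_j$. This density is positive, because the first summand has a positive density on $(0,\infty)$, and the sum of the others is less than $\lambda$ with positive probability.

\smallskip\emph{Case 3: $k/n^2\to\infty$.} Take $\sigma=k$. By Lemma~\ref{L:near} and Cauchy's estimate, $|f_n'(t_n)|\gtrsim n^3$ and $f_n''=O(n^5)$ within $1/n^2$ of $t_n$. So $f_n(z)=f_n'(t_n)(z-t_n)(1+o(1))$ for $z-t_n=O(1/k)$. Also $(E(te^{\zeta/k})/E(t))^n\to1$. Hence $\varphi(\zeta/k)\to1/(1-\zeta)$, and closing the contour to the right gives $\sigma q\to e^{-1}$.
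\end{proof}

\section{Complexity analysis}\label{S:complexity}

All probabilities in our algorithm are rational, but they are too long to be computed exactly at every step. We use the standard remedy of refining approximations only when necessary \cite{KY,DZ}.

\begin{lemma}\label{L:lazy}
\begin{enumerate}[\textup{(}a\textup{)}]
\item If a probability can be approximated within $2^{-b}$ in time $O(Q\,2^{b/2})$ for every $b$, then a coin with this bias can be tossed in expected time $O(Q)$.
\item Suppose that partitions are given probabilities with sum at most $1$, those of size $j$ having total $O(e^{-cj})$. Suppose that the probability of $\mu$ can be approximated within $2^{-b}$ in time $(|\mu|+2)^{O(1)}2^{b/4}$. Then a partition, or failure with the remaining probability, can be drawn in expected time $O(1)$.
\end{enumerate}
In both cases $O(1)$ random bits are used in expectation.
\end{lemma}

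\begin{proof}
For (b), lay out intervals of the given lengths in $[0,1]$, by increasing $|\mu|$, and locate a uniform number $V$ among them. In round $b$, we know $b$ bits of $V$ and approximate the probabilities of the $e^{O(\sqrt b)}$ partitions of size at most $Cb$ within $2^{-2b}$. The larger partitions have total probability at most $2^{-b}$. This round takes time $2^{b/2+O(\sqrt b)}$ and is inconclusive with probability $2^{-b+O(\sqrt b)}$, so the expected cost is bounded. Part (a) is the same argument with a single threshold.
\end{proof}

\subsubsection*{The case $n\le Kk$}

We store $T$ as a stack, together with the number of blocks of each size. Initialising this takes time $O(n)=O(k)$, and a move can be made or undone in time $O(1+|\mu|)$.

\begin{lemma}\label{L:numerics}
Let $n_0\le n\le Kk$, let $k\ge k_0$, and fix $B$. The number $t$ can be found in time $(\log k)^{O(1)}$. In the stage at scale $r$, after a preparation taking time $O(r)$:
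\begin{enumerate}[\textup{(}a\textup{)}]
\item $P_s(T,\mu)$ can be approximated within $k^{-B}$ in time $(|\mu|+2)^{O(1)}$;
\item for the current set $T$ and $r/4\le m\le r/2$, $p_s(T,m)$ can be approximated within $k^{-B}$ in time $O(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an approximation \emph{fine} if its error is at most $k^{-B'}$, for a sufficiently large constant $B'$. In each of the finitely many discs that we use, the functions $\alpha_1$, or $E$ and $v$, and the $\rho_j$ are obtained from Cauchy integrals over a fixed circle in the $y$-plane. The trapezoidal rule converges geometrically for these integrals. Only $O(\log k)$ terms of $\Theta$, and $O(\log k)$ of the $\rho_j$, are relevant, and the geometric sums in~\eqref{E:F} can be evaluated by repeated doubling. So fine values of $F_a(z)$, for $a\le n$, are available in time $(\log k)^{O(1)}$. (If $\Re w$ vanishes to the working precision, either square root of $v$ may be used.) The same holds for $\ell'$ and $f_n$, and bisection gives $t$ as in~\eqref{E:t}.

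Let $\delta=\delta(s)\ge1/r$ and $A_0=\lceil C\delta^{-1/2}\log k\rceil$, with $C$ large in terms of $B'$. At the points covered by~\eqref{E:stable}, fine values of $F_a$ also have polynomially small relative error, and $F_{A_0}$ is a fine value of $F_a$ for $A_0\le a\le n$. We prepare a table of $F_a(s)$ for $a\le\min\{n,A_0\}$, in time $\sqrt r(\log k)^{O(1)}$. This is $O(r)$, as $r>\sqrt k/2$. Now $P_s(T,\mu)$ is $s^{|\mu|}$ times a quotient of $O(|\mu|+1)$ such values, which proves (a).

For (b), use~\eqref{E:cauchy} on the shifted contour $\Gamma-1/r$. By Proposition~\ref{P:region}, the integrand is holomorphic and bounded by $k^{O(1)}$ within distance $1/(2r)$ of this contour. The part with $|\theta|>\theta_*=C\sqrt{\delta/r}\,\log k$ contributes at most $k^{-B'}$. As $\theta_*\to0$, the bounds \eqref{E:stable} apply to the remaining part. Replace that part by an inscribed polygon with $O(r\theta_*)$ sides of length at most $1/(10r)$. On each side, interpolation at $O(\log k)$ Chebyshev nodes gives a fine value of the integral. There are thus $\sqrt{r\delta}\,(\log k)^{O(1)}$ nodes.

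At each node, $\varphi$ is a product of $O(k)$ factors of the form $(F_a(z)/F_a(s))^{\pm1}$. We group equal factors, treating all sizes $a\ge A_0$ as equal, and evaluate the product in floating point arithmetic in time $A_0(\log k)^{O(1)}$. Since $|\varphi|\le k^{O(1)}$, fine values of the factors suffice. The total time is $\sqrt r(\log k)^{O(1)}=O(r)$.
\end{proof}

\begin{proposition}\label{P:dense}
Algorithm~\ref{A:main} can be run in expected time $O(k)$, using $O(k)$ random bits in expectation.
\end{proposition}

\begin{proof}
By~\eqref{E:theta} and Proposition~\ref{P:splitting}(a), each probability occurring in a trial can be computed exactly in time $k^{O(1)}$. Choose a constant $B_0$ such that this time is $O(2^{b/4})$ for $b\ge B_0\log_2k$. For smaller $b$ we use Lemma~\ref{L:numerics}; the weights $W$ change errors only by a factor $k^{O(1)}$. The probabilities of the moves have exponential tails, because $W(m-|\mu|)/W(m)$ exceeds $1$ only if $|\mu|>r/4$, and is then $O(r)$.

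By Lemma~\ref{L:lazy}, a move is chosen in expected time $O(1)$, and the coin at a stopping state with $m\ge r/4$ is tossed in expected time $O(r)$. An ordinary trial stops with $m<r/4$ with probability $O(r^2(2/3)^{r/4})$, so there we can afford exact arithmetic. In the final stage the coin is deterministic. By Lemma~\ref{L:welldefined}, a trial thus takes expected time $O(r)$ and uses $O(r)$ random bits, whatever its initial state. Given that state, the trials of a stage are independent and identically distributed. By Wald's identity and Theorem~\ref{T:trials}, the total expected cost is $O(k+\sum_r r\sqrt{k/r})=O(k)$.
\end{proof}

\subsubsection*{The case $n\ge Kk$}

Here almost all moves are merges, and we must skip over them. On the other hand, $\delta_{n,k}\asymp1$, and the loops alone are enough to adjust the length.

\begin{proposition}\label{P:sparse}
There is $K\ge3$ such that, for $n\ge\max\{n_0,Kk\}$, a uniform element of length $k$ of $B_n^+$ can be generated in expected time $O(k)$, using $O(k\log(n/k))$ random bits in expectation.
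\end{proposition}

\begin{proof}
Let $t\asymp k/n$ be as in~\eqref{E:t}. We repeat steps 1 and 2 below until they succeed, and then perform step 3.
\begin{enumerate}
\item Draw a loop-free path from $[n]$ to $\emptyset$, with transition probabilities $P_t(T,\mu)/(1-t)$. Fail as soon as it has more than $k$ letters. Let it have $S$ moves and $k-j$ letters; then $n-1\le S\le n-1+k$.
\item Succeed with probability $c_2\lceil\sqrt k\rceil\binom{S+j-1}{j}t^j(1-t)^S$, for a small constant $c_2$.
\item Insert $j$ loops before the $S$ moves, choosing uniformly among the $\binom{S+j-1}j$ ways of doing so.
\end{enumerate}
The negative binomial distribution in step 2 has characteristic function bounded by $e^{-cSt\theta^2}$ on $[-\pi,\pi]$, and $St\asymp k$. So its probabilities are $O(k^{-1/2})$, and step 2 is well defined. Step 1 draws a given path with probability $t^{k-j}(1-t)^{-S}H_n(t)$. One attempt therefore yields each braid of length $k$ with the same probability $c_2\lceil\sqrt k\rceil t^kH_n(t)$. It succeeds with probability $c_2\lceil\sqrt k\rceil\,p_t([n],k)\gtrsim1$, by Proposition~\ref{P:estimates}(c).

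It remains to bound the cost. For large $K$, the number $t$ lies well inside the disc at $0$ of Lemma~\ref{L:local}(a). As $F_a=\prod_{i=1}^a\xi/\xi_i$, the first $b$ Taylor coefficients of $F_a$ depend only on $\min\{a,b\}$, and can be computed in time $b^{O(1)}$. So $F_a(t)\ge1$ can be approximated within $2^{-b}$ in time $b^{O(1)}$, uniformly in $a$. Likewise, $t$ is found by bisection from the Taylor series of $\xi$, in time $(\log2k)^{O(1)}$.

Bringmann and Friedrich~\cite{BF} generate a geometric variable with a rational parameter $p\ge n^{-O(1)}$ exactly, in expected time $O(1)$. Their method draws the quotient and the remainder modulo a power of two of order $1/p$, by tossing $O(1)$ coins in expectation, and uses $O(\log(2/p))$ random bits.

In step 1, the moves other than merges have total probability $O(t^2)$, which is at most $t$ for large $K$. We \emph{mark} each step independently with probability $t$. An unmarked step is a merge. At a marked step we choose $\mu$, with $|\mu|\ge2$, with probability $P_t(T,\mu)/(t(1-t))$, and merge otherwise; by Lemma~\ref{L:lazy}(b) this takes expected time $O(1)$. The gaps between marks are geometric, and the expected number of marks is $O(t(n+k))=O(k)$. We store $T$ as an initial interval $\{1,\dots,i\}$ followed by a stack. At most $k$ cuts are ever pushed on the stack, and a run of merges inside the interval is a single subtraction. So step 1 takes expected time $O(k)$. It leaves a record of expected size $O(k)$ from which $\max T$ can be read off at any increasing sequence of steps.

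The probability in step 2 is a product of $j+1$ rational numbers and of $\exp(S\log(1-t))$. Using floating point numbers with $b+O(\log2k)$ bits, it can be approximated within $2^{-b}$ in time $k\,b^{O(1)}$, and Lemma~\ref{L:lazy}(a) applies.

Step 3 needs a uniform $j$-element subset of $\{1,\dots,S+j-1\}$, in increasing order. Keep each element with probability $j/(S+j-1)$, using geometric gaps. Then add or remove uniformly chosen elements until exactly $j$ remain. The result is uniform by symmetry. The expected number of corrections is $O(\sqrt k)$, and each takes expected time $O(\log2k)$ and $O(\log n)$ random bits. Merging the subset with the record gives the output word. Altogether, $O(k\log(n/k))$ random bits are used in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The case $n=2$ is trivial. For $3\le n<n_0$, the lexicographically minimal representatives form one of finitely many regular languages~\cite{GG}. Bernardi and Gim\'enez~\cite{BG} generate a uniform word of length $k$ in any fixed regular language with $O(k)$ expected bit operations, and we use their algorithm. For $n\ge n_0$ we use Propositions~\ref{P:dense} and~\ref{P:sparse}. They leave only the finitely many inputs with $n<Kk$ and $k<k_0$, which are handled by enumeration.

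Finally, $\log x_{n,k}\ge\log x_{3,k}\gtrsim k$ for $n\ge3$, and $\log x_{n,k}\ge\log\binom{n-k}k\gtrsim k\log(n/k)$ for $n\ge Kk$ with $K$ large. This gives the bound on the number of random bits.
\end{proof}

\begin{remark}\em
Theorem~\ref{T:main} is a statement about asymptotic complexity. The algorithm contains absolute constants, such as $n_0$ and the one in $U_r$, whose existence we have proved but which we have not evaluated, and we report no timings. Unlike the algorithm of~\cite{GG}, it does not compute the braid of a given lexicographic rank, and the word it returns need not be the minimal representative.
\end{remark}

\end{document}
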